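\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\title{On random ball-polytopes in an arbitrary ball-convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the least possible order of growth of the expected vertex number of a uniform random ball-polytope in an $r$-convex body other than a ball of radius $r$. The planar case proves a conjecture of Fodor, Kevei and V\'\i gh. We also extend their asymptotic formula for disc-polygons to all $r$-convex discs and to ball-polytopes of any dimension, and we prove an $r$-convex Economic Cap Covering Theorem.
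\end{abstract}

\maketitle

\section{Introduction and results}

Choose $n$ independent uniform random points from a convex body $K$ in Euclidean space $\EEE^d$, $d\ge2$. The expected vertex number of their convex hull depends strongly on the boundary of $K$. In the plane, R\'enyi and Sulanke \cite{RS63} showed that it is asymptotic to $\frac23k\ln n$ for a $k$-gon, and that it has order $n^{1/3}$ for a smooth disc. B\'ar\'any and Larman \cite{BL88} proved that polytopes and smooth bodies are the extreme cases in all dimensions: the order is always between $(\ln n)^{d-1}$ and $n^{(d-1)/(d+1)}$. Their main tool was the Economic Cap Covering Theorem, see also \cite{B89}.

We study the model in which half-spaces are replaced by balls of a fixed radius $r$. Let $[X]_r$ be the intersection of all closed balls of radius $r$ that contain $X$. A convex body $K$ is \emph{$r$-convex} if $K=[K]_r$. It is a \emph{ball-polytope}, or in the plane a \emph{disc-polygon}, if it is the intersection of finitely many such balls. See \cite{AF25,BLNP07} for the basic properties of these sets.

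Let $K$ be $r$-convex with volume $V$, let $X_n$ consist of $n$ independent uniform points of $K$, and put $K_n^r=[X_n]_r$. As in \cite{BBF26}, a point $x\in X_n$ is a \emph{vertex} of $K_n^r$ if $x\notin[X_n\setminus\{x\}]_r$. In the plane this agrees almost surely with the usual notion. The vertex number $f_0$ and the missed volume are related by Efron's identity, which is immediate from the definition:
\begin{equation}\label{efron}
\EE f_0(K_{n+1}^r)=\frac{n+1}{V}\,\EE\vol(K\setminus K_n^r).
\end{equation}

Fodor, Kevei and V\'\i gh \cite{FKV23} proved that $\EE f_0(P_n^r)\sim\frac23f_0(P)\ln n$ if $P$ is a disc-polygon with $f_0(P)\ge2$ vertices. They conjectured that
\begin{equation}\label{conj}
c_1(K)\ln n<\EE f_0(K_n^r)<c_2(K)n^{1/3}
\end{equation}
for every $r$-convex disc $K$ other than a circular disc of radius $r$. For that disc the expectation is bounded \cite{FKV14}. Our first result removes the hypothesis from their theorem. Put $f_0(K)=0$ for a circular disc of radius $r$, and $f_0(K)=\infty$ if $K$ is not a disc-polygon.

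\begin{theorem}\label{plane}
For every $r$-convex disc $K\subset\EEE^2$,
\[
\lim_{n\to\infty}\frac{\EE f_0(K_n^r)}{\ln n}
=\lim_{n\to\infty}\frac{n\,\EE\vol(K\setminus K_n^r)}{V\ln n}=\frac23f_0(K).
\]
\end{theorem}

The finite cases are quoted from \cite{FKV14,FKV23}, and the new assertion is that the limit is infinite for all other discs. Thus logarithmic growth occurs only for disc-polygons, and the lower bound in \eqref{conj} holds with the best possible asymptotic constant $4/3$.

In higher dimensions one might expect a power of $\ln n$ for ball-polytopes. In fact the growth is polynomial. We state the result for $r=1$, and write $B(p)$ for the closed unit ball with centre $p$.

\begin{theorem}\label{polytope}
Let $d\ge3$, and let $P=\bigcap_iB(p_i)$ be a ball-polytope of volume $V>0$, where the centres $p_i$ are distinct and there are at least two of them. Put $G_{ij}=P\cap\partial B(p_i)\cap\partial B(p_j)$, and define $\theta_{ij}\in(0,\pi)$ by $|p_i-p_j|=2\sin(\theta_{ij}/2)$. Then
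\[
\lim_{n\to\infty}\Bigl(\frac Vn\Bigr)^{\frac{d-2}{d+2}}\EE f_0(P_n^1)
=\sum_{i<j}\gamma_d(\theta_{ij})\,\mathcal H^{d-2}(G_{ij})\in(0,\infty),
\]
where $\mathcal H^{d-2}$ is Hausdorff measure and $\gamma_d$ is the function defined in \eqref{gamma}.
\end{theorem}

This raises the question of what replaces \eqref{conj} in $\EEE^d$. Let $m\ge0$ be the integer with $m(m+1)<d\le(m+1)(m+2)$, and put
\[
\alpha_d=\min\Bigl\{\frac m{m+2},\frac{d-m-1}{d+m+1}\Bigr\},\qquad
\varphi_d(n)=\begin{cases}n^{\alpha_d}\ln n,&\text{if }d=(m+1)(m+2),\\ n^{\alpha_d},&\text{otherwise.}\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$, and let $K\subset\EEE^d$ be an $r$-convex body that is not a ball of radius $r$. Then there are positive constants $c(K,r)$ and $C(d)$ such that
\[
c(K,r)\,\varphi_d(n)\le\EE f_0(K_n^r)\le C(d)\,n^{\frac{d-1}{d+1}}\qquad(n\ge2).
\]
In every dimension, each of the two orders is attained by some such body.
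\end{theorem}

The case $d=2$ is \eqref{conj}. The first few minimal orders are
\[
\begin{array}{c|cccccccc}
d&2&3&4&5&6&7&8&9\\ \hline
\varphi_d(n)&\ln n&n^{1/5}&n^{1/3}&n^{1/3}&n^{1/3}\ln n&n^{2/5}&n^{5/11}&n^{1/2}
\end{array}
\]
The logarithm appears exactly for $d=2,6,12,20,\ldots$, and ball-polytopes have the minimal order only for $d\le4$. The upper bound follows at once from the classical one, so the content of the theorem is the lower bound and its sharpness.

The proofs rest on an $r$-convex Economic Cap Covering Theorem. The existence of such a theorem was also conjectured in \cite{FKV23}. A \emph{cap} of $K$ is the part of $K$ outside a closed ball of radius $r$. The \emph{wet part} $K(\eps)$ is the union of all caps of volume at most $\eps$.

\begin{theorem}\label{covering}
There are $c,C>0$, depending only on $d$, with the following property. If $K\subset\EEE^d$ is an $r$-convex body and $0<\eps\le V$, then there are pairwise disjoint sets $M_1,\ldots,M_N$ and sets $C_l\supset M_l$, each a union of $2d$ caps, such that
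\begin{enumerate}
\item[(i)] $\bigcup M_l\subset K(\eps)\subset\bigcup C_l$;
\item[(ii)] $c\eps\le\vol M_l\le\vol C_l\le C\eps$;
\item[(iii)] every cap of volume at most $\eps$ is contained in some $C_l$.
\end{enumerate}
Moreover, for $n\ge2$,
\begin{equation}\label{BL}
c\vol K(V/n)\le\EE\vol(K\setminus K_n^r)\le C\vol K(V/n).
\end{equation}
\end{theorem}

Apart from \cite{FKV23}, earlier asymptotic work on this model concerns smooth bodies \cite{FKV14,F19,FP23}, or samples taken from the generating body itself \cite{FKV14,F19,MM22}. The complement of $K(\eps)$ is the floating body of Fodor and Papv\'ari \cite{FP23} and of Sch\"utt, Werner and Yalikun \cite{SWY25}. The latter authors found the asymptotics of $\vol K(\eps)$ when all principal curvatures exceed $1/r$.

The proof of Theorem~\ref{covering} follows the scheme of \cite{BL88}, with a substitute for Macbeath regions. We obtain it from coordinates in which caps become comparable to convex sets. This device, and the eccentricity bound in Lemma~\ref{shape}, have counterparts in the regularity theory of optimal transport \cite{FKM13,L09}. For Theorem~\ref{main} we count the sets $M_l$ by means of mixed area measures. The extra logarithm comes from an integration by parts in the manner of Chern, Levine and Nirenberg \cite{CLN69}. Theorem~\ref{polytope} uses a Poisson scaling limit, as is customary for classical random polytopes, cf.\ \cite{CY17}.

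\section{Caps of $r$-convex bodies}

By scaling we take $r=1$ and write $K_n=K_n^1$. The ball with centre $p$ and radius $s$ is $B(p,s)$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. In Lemma~\ref{sections} and in Section~\ref{sec:cover} the constants depend only on $d$. Elsewhere they may depend on $K$.

Put $F(x,p)=1-|x-p|^2$ and $K^*=\{p:K\subset B(p)\}$. Then $x\in K$ if and only if $F(x,p)\ge0$ for all $p\in K^*$. For $u\in S^{d-1}$, let $x_u$ be the unique point of $\partial K$ with outer normal $u$, and let $q_u=x_u-u$. It is well known that $q_u\in K^*$, see \cite{AF25,BLNP07}. Since $K^*\subset B(x_u)$, the point $q_u$ is the unique point of $K^*$ with outer normal $-u$. Hence $K+(-K^*)$ is the unit ball.

For $\xi=x-x_u$ and $\eta=p-q_u$ we have
\begin{equation}\label{normal}
-2\ip\xi u=F(x,q_u)+|\xi|^2,\qquad 2\ip\eta u=F(x_u,p)+|\eta|^2 .
\end{equation}
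Furthermore,
\begin{equation}\label{mono}
-2\ip{x_u-x_v}{q_u-q_v}=F(x_u,q_v)+F(x_v,q_u)\ge0 .
\end{equation}
It follows that $|x_u-x_v|^2+|q_u-q_v|^2\le|u-v|^2$, so $x_u$ and $q_u$ are Lipschitz in $u$.

Taking the point of $K$ farthest from the centre of the cutting ball, we see that every non-empty cap has the form
\[
D(u,t)=K\setminus B(q_u-tu)=\{x\in K:F(x,q_u)<2t\ip{x-q_u}u+t^2\},\qquad t>0,
\]
as in \cite{FKV14,FKV23}. It is easier to work with the \emph{sections}
\[
S(u,t)=\{x\in K:F(x,q_u)\le t\}.
\]
Note that $S(u,1)=K$, and that
\begin{equation}\label{sandwich}
S(u,t)\cap B(x_u,1/2)\subset D(u,t)\subset S(u,2t).
\end{equation}

Fix $u$, and let $\pi$ be the orthogonal projection onto $u^\perp$. Put
\[
\Phi(x)=\bigl(\pi(x-x_u),F(x,q_u)\bigr)\in u^\perp\times\mathbb R .
\]
On the convex set $\Pi=\{(z,s):0\le s\le1-|z|^2\}$ define
\[
J(z,s)=\sqrt{1-s-|z|^2},\qquad\Psi(z,s)=q_u+z+J(z,s)u .
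\]
For $p=q_u+\eta\in K^*$ let
\begin{equation}\label{fp}
f_p(z,s)=F(\Psi(z,s),p)=s+2\ip z\eta+2\ip\eta uJ(z,s)-|\eta|^2 .
\end{equation}
By \eqref{normal} we have $\ip\eta u\ge0$, so $f_p$ is concave. For $x\in K$, the point $\Psi(\Phi(x))$ is either $x$ or its mirror image in $q_u+u^\perp$. In both cases $f_p(\Phi(x))\ge F(x,p)$, again because $\ip\eta u\ge0$. Therefore
\[
H(t):=\Phi(S(u,t))=\{(z,s)\in\Pi:s\le t,\ f_p(z,s)\ge0\text{ for all }p\in K^*\}.
\]
This is a convex body containing the origin, and $\Psi(H(t))\subset S(u,t)$. By convexity, $H(\lambda t)\subset\lambda H(t)$ for $\lambda\ge1$.

Let $g$ be the centroid of $H(t)$. We define the \emph{core} of $S(u,t)$ by
\[
M(u,t)=\Psi\bigl(\tfrac1{20}(g+H(t))\bigr).
\]
As $\frac1{20}(g+H(t))\subset\frac1{10}H(t)$, we have
\begin{equation}\label{core}
M(u,t)\subset S(u,t/2)\cap B(x_u,1/6).
\end{equation}

\begin{lemma}\label{sections}
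Let $t>0$ and $\lambda\ge1$.
\begin{enumerate}
\item[(a)] $\vol S(u,\lambda t)\lesssim\lambda^d\vol S(u,t)$, and the volumes of $S(u,t)$, $D(u,t)$, $M(u,t)$ and $H(t)$ are comparable.
\item[(b)] $F(y,p)\lesssim\lambda F(x,p)$ for all $x\in M(u,t)$, $y\in S(u,\lambda t)$ and $p\in K^*$.
\item[(c)] If $S(u,\lambda t)\ne K$, then $\vol S(u,\lambda t)\gtrsim\lambda\vol S(u,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H(t)$.

(a) The Jacobian of $\Psi$ is $1/(2J)\ge1/2$. Hence $\vol M(u,t)\gtrsim\vol H$ and $\vol S(u,t)\le\int_HJ^{-1}$. The function $J^2$ is concave and non-negative on $H$, and it equals $1$ at the origin. So $J^2\ge\sigma$ on $(1-\sigma)H$ for $0<\sigma<1$. Thus $\vol(H\cap\{J^2<\sigma\})\le d\sigma\vol H$, which gives $\int_HJ^{-1}\lesssim\vol H$. The rest follows from $H(\lambda t)\subset\lambda H$, \eqref{sandwich} and \eqref{core}.

(b) We use that $f_p$ is concave and non-negative on $H(\lambda t)$. First,
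\[
F(y,p)\le f_p(\Phi(y))\le\lambda f_p(\Phi(y)/\lambda)\le\lambda\max_Hf_p .
\]
Next, $g-(H-g)/d\subset H$ by the well-known property of the centroid, so $\max_Hf_p\le(d+1)f_p(g)$. Finally, $f_p(g)\le20f_p((g+h)/20)$ for all $h\in H$.

(c) There is a point $y\in H(\lambda t)$ with last coordinate $\lambda t$. For integers $0\le i\le\lambda$, the sets $\frac12H+\frac i{2\lambda}y$ lie in $H(\lambda t)$ and have disjoint interiors.
\end{proof}

In the rest of this section $K$ is not a unit ball. Then $K^*$ has at least two points, so $K$ lies in a ball of radius less than $1$. In particular, $\diam K<2$ and $K^*$ has interior points. We fix a ball $B(o,\rho)\subset K$, and note that $F(o,p)\ge\rho$ for $p\in K^*$.

Let $0<t\le1$. The set $Z=\pi(S(u,t)-x_u)$ is a projection of $H(t)$, so it is convex and contains the origin. By John's theorem there are an orthonormal basis $e_1,\ldots,e_{d-1}$ of $u^\perp$ and numbers $a_1\ge\dots\ge a_{d-1}>0$ such that $Z$ lies in the box $\prod[-a_i,a_i]$ and contains a translate of $c(d)\prod[-a_i,a_i]$. We call the $a_i$ the \emph{axes} of $S(u,t)$.

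\begin{lemma}\label{shape}
With this notation the following hold.
\begin{enumerate}
\item[(a)] If $p=q_u+\eta\in K^*$, $\tau\ge t$, and $F(\cdot,p)\le\tau$ on $S(u,t)$, then
\[
|\eta|^2\le2\ip\eta u\lesssim\tau/a_1^2,\qquad|\ip\eta{e_i}|\lesssim\tau/a_i .
\]
\item[(b)] $F(x,p)\gtrsim t$ for all $x\in M(u,t)$ and $p\in K^*$.
\item[(c)] $\vol S(u,t)\asymp ta_1\cdots a_{d-1}$ and $a_{d-1}\gtrsim t+a_1\sqrt t$.
\item[(d)] If $\lambda\ge1$ and $x\in S(u,\lambda t)$, then $|\ip{x-x_u}{e_i}|\le\lambda a_i$ and $|x-x_u|\lesssim\lambda a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y=(z,s)\in H(t)$. From $J^2(y/2)=\frac12(J^2(0)+J^2(y))+|z|^2/4$ and $J\le1$ we get
\[
J(y/2)\ge\tfrac12(J(0)+J(y))+|z|^2/8 .
\]
Since $0\le f_p\le\tau$ on $H(t)$, formula \eqref{fp} gives $\ip\eta u|z|^2\le4\tau$. With \eqref{normal}, this proves the first claim. Also,
\[
2\ip z\eta=f_p(y)-f_p(0)-s+2\ip\eta u(1-J(y)),
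\]
where $0\le1-J(y)\le s+|z|^2$ and $|\eta|\le2$. So $|\ip z\eta|\lesssim\tau$ on $Z$, which proves the second claim.

(b) Apply Lemma~\ref{sections}(b) with $\lambda=1/t$ and $y=o$.

(c) The convex body $H(1)$ has bounded diameter and volume $\asymp V$. Hence $H(t)\supset tH(1)$ contains a ball of radius $\gtrsim t$, and so $a_{d-1}\gtrsim t$. The volume of a convex body is comparable to the product of its longest chord in a given direction and the volume of its projection in that direction. This gives the volume formula.

Now let $(z,s)=g/10$, so that $\Psi(z,s)$ lies in the core. By Lemma~\ref{sections}(b) and parts (a) and (b), for every $p=q_u+\eta\in K^*$,
\[
f_p(z,s)\gtrsim t+\max_{S(u,t)}F(\cdot,p)\gtrsim t+|\eta|^2a_1^2\ge2|\eta|a_1\sqrt t .
\]
Within a fixed distance of $z$, the gradient of $f_p(\cdot,s)$ is $O(|\eta|)$. Thus $Z$ contains a ball of radius $\gtrsim a_1\sqrt t$ about $z$.

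(d) The first claim follows from $H(\lambda t)\subset\lambda H(t)$. For $\xi=x-x_u$, \eqref{normal} gives $|\xi|\le|\pi\xi|+\lambda t/2+\frac12|\xi|\diam K$. Since $\diam K<2$ and $t\lesssim a_1$, the second claim follows.
\end{proof}

The last two lemmas of this section are needed only for the logarithm in dimensions $6,12,20,\ldots$

\begin{lemma}\label{chart}
Let $z,q\in\EEE^d$ and $L(x)=F(x,z)+|z-q|^2$. Then $x\mapsto y=(x-q)/L(x)$ is a diffeomorphism of the open ball $\{L>0\}$ onto $\EEE^d$. For every $p\in\EEE^d$, the quotient $F(x,p)/L(x)$ is a concave function of $y$, and it is affine if $p=q$.
\end{lemma}

\begin{proof}
We may take $z=0$. Substituting $x=q+y/w$ into $L(x)=1/w$ gives $w^2-(1+2\ip yq)w-|y|^2=0$. The unique positive root is
\[
w(y)=\tfrac12+\ip yq+\sqrt{(\tfrac12+\ip yq)^2+|y|^2}.
\]
This function is smooth and convex. So $y\mapsto q+y/w(y)$ is a smooth inverse, and $F(x,p)/L(x)=1+2\ip yp-|p-q|^2w(y)$.
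\end{proof}

\begin{lemma}\label{remez}
Let $p\in K^*$, $S=S(u,t)$ and $\theta>0$. Then
\[
\vol\{x\in S:F(x,p)\le\theta\max\nolimits_SF(\cdot,p)\}\lesssim\theta\vol S .
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{chart} with $q=q_u$ and with a fixed interior point $z$ of $K^*$. On $K$, both $L$ and the Jacobian of $x\mapsto y$ are $\asymp1$, uniformly in $u$. For suitable constants, the set $\{x\in K:F(x,q_u)\le CtL(x)\}$ lies between $S$ and $S(u,C't)$. Its image $Y$ is convex, and $f=F(\cdot,p)/L$ is concave and non-negative on $Y$. If $f$ is maximal at $y_0$, then $f\ge\sigma f(y_0)$ on $\sigma y_0+(1-\sigma)Y$. So $\vol(Y\cap\{f<\sigma f(y_0)\})\le d\sigma\vol Y$, and Lemma~\ref{sections}(a) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{covering}}\label{sec:cover}

The volume of $S(u,t)$ is continuous in $(u,t)$. It increases strictly with $t$ from $0$ until it reaches $V$. Let $t_\eps(u)$ be the least $t$ with $\vol S(u,t)=\eps$. For $\eps<V$ this is a continuous function of $u$.

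Choose a maximal system of directions $u_1,\ldots,u_N$ whose cores $M_l=M(u_l,t_l)$, where $t_l=t_\eps(u_l)$, are pairwise disjoint. The number $N=N(\eps)$ is finite because $\vol M_l\asymp\eps$. We keep this notation for the rest of the paper.

We say that $u$ is \emph{attached} to $l$ if $M(u,t_\eps(u))$ meets $M_l$. By maximality, every $u$ is attached to some $l$. Lemma~\ref{sections}(b), applied at a common point of the two cores, then gives for all $\lambda\ge1$
\begin{equation}\label{engulf}
S(u,\lambda t_\eps(u))\subset S(u_l,C_0\lambda t_l),\qquad S(u_l,\lambda t_l)\subset S(u,C_0\lambda t_\eps(u)),
\end{equation}
where $C_0=C_0(d)\ge1$.

Suppose that $\vol D(u,t)\le\lambda\eps$. By Lemma~\ref{sections}(a) and (c), for a large constant $C$ either $t\le C\lambda t_\eps(u)$ or $S(u,C\lambda t_\eps(u))=K$. In both cases \eqref{sandwich} and \eqref{engulf} yield
\begin{equation}\label{inside}
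D(u,t)\subset S(u_l,C'\lambda t_l)\qquad\text{if $u$ is attached to $l$.}
\end{equation}
On the other hand, $M_l\subset D(u_l,t_l/2)\subset S(u_l,t_l)$, so $M_l\subset K(\eps)$. Writing $W(\eps)=\vol K(\eps)$, we obtain
\begin{equation}\label{doubling}
W(\eps)\asymp\eps N(\eps),\qquad W(\lambda\eps)\lesssim\lambda^dW(\eps).
\end{equation}

Next we cover a section $S(u,t)$ by caps. Consider the $2d$ centres obtained by moving $q_u$ a distance $2\sqrt d\,t$ in the positive and negative coordinate directions. If $x\in S(u,t)$, then one of them has distance at least $|x-q_u|+2t>1$ from $x$. So the corresponding caps cover $S(u,t)$, and they lie in $S(u,4\sqrt d\,t)$. Let $C_l$ be the union of the caps obtained in this way from $S(u_l,C't_l)$. Then (i)--(iii) hold.

It remains to prove \eqref{BL}. Let $\eps=V/n$, and call a set \emph{empty} if it contains no point of $X_n$. Then $K\setminus K_n$ is the union of the empty caps. Each point of $K(\eps)$ is therefore missed with probability at least $(1-1/n)^n\ge1/4$. This gives the lower bound.

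For the upper bound, choose $A\ge1$ such that $\vol S(u,C_0t)\le A\vol S(u,t)$ for all $u$ and $t$. Put $\eps_k=2^k\eps$. By \eqref{doubling}, the caps $D(u,t)$ with $\vol S(u,t)\le A\eps$ cover a volume $\lesssim W(\eps)$. Any other cap satisfies
\[
A\eps_k<\vol S(u,t)\le2A\eps_k
\]
for some $k\ge0$, and then $t>C_0t_{\eps_k}(u)$. Let $u$ be attached to $l$ in the system chosen for $\eps_k$. By \eqref{engulf}, \eqref{core} and \eqref{sandwich},
\[
M_l\subset S(u,t)\cap B(x_u,1/2)\subset D(u,t).
\]
So if $D(u,t)$ is empty, then $M_l$ is empty, and this has probability at most $\exp(-c2^k)$. Also, by \eqref{inside}, $D(u,t)$ lies in $S(u_l,Ct_l)$, which has volume $\lesssim\eps_k$. Hence the empty caps with a given $k$ cover an expected volume
\begin{equation}\label{tail}
\lesssim\eps_kN(\eps_k)\exp(-c2^k)\lesssim2^{kd}\exp(-c2^k)W(\eps).
\end{equation}
Summation over $k$ completes the proof. \qed

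\smallskip
We record some consequences. By \eqref{efron}, \eqref{BL} and \eqref{doubling},
\begin{equation}\label{count}
\EE f_0(K_{n+1})\asymp\frac nVW(V/n)\asymp N(V/n).
\end{equation}
If $K$ is not a unit ball, then Lemma~\ref{shape}(b) and (c) give, with constants depending on $K$,
\begin{equation}\label{heights}
t_\eps(u)\lesssim\eps^{1/d},\qquad\text{and}\qquad t_\eps(u)\asymp t_l\quad\text{if $u$ is attached to $l$.}
\end{equation}
From now on $\eps$ is small.

\section{Proof of Theorem \ref{plane}}

Assume that $K$ is neither a disc-polygon nor a unit disc. By \eqref{efron} and \eqref{count}, we have to show that $N(\eps)/\ln(1/\eps)\to\infty$.

Call a closed arc $I\subset S^1$ \emph{mixed} if neither $x_u$ nor $q_u$ is constant on $I$. Let $T$ be the set of directions near which neither function is locally constant. Since $x_u-q_u=u$, they cannot both be locally constant at the same direction. So on each component of $S^1\setminus T$ one of them is constant. If $T$ were finite, then $\partial K$ would consist of finitely many unit circular arcs. Hence $T$ is infinite, and there are arbitrarily many pairwise disjoint mixed arcs.

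Let $I$ be a mixed arc, and let $N_I$ be the number of indices to which some $u\in I$ is attached. The only axis of $S(u_l,t_l)$ is $\asymp\eps/t_l$. So if $u$ is attached to $l$, then \eqref{engulf} and Lemma~\ref{shape} give
\[
|x_u-x_{u_l}|\lesssim\eps/t_l,\qquad|q_u-q_{u_l}|\lesssim t_l^{3/2}/\eps .
\]
The sets $\{x_u:u\in I\}$ and $\{q_u:u\in I\}$ are connected and have positive diameters. Using \eqref{heights}, we get
\[
\min_It_\eps\le C_I\,\eps N_I,\qquad\max_It_\eps\ge c_I(\eps/N_I)^{2/3},
\]
with positive constants depending on $I$. Also by \eqref{heights}, the interval $\{\ln t_\eps(u):u\in I\}$ is covered by $N_I$ intervals whose lengths are bounded independently of $I$. Thus
\[
CN_I\ge\tfrac13\ln(1/\eps)-\tfrac53\ln N_I+\ln(c_I/C_I),
\]
and consequently
\begin{equation}\label{arc}
\liminf_{\eps\to0}\frac{N_I}{\ln(1/\eps)}\ge c_0>0,
\end{equation}
where $c_0$ does not depend on $I$.

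Now take $2k$ disjoint mixed arcs in cyclic order, and discard every second one. We claim that, for small $\eps$, no index is counted for two different remaining arcs $I$ and $I'$. Otherwise \eqref{engulf}, \eqref{heights} and compactness give $u\in I$ and $v\in I'$ with
\[
F(x_u,q_v)=F(x_v,q_u)=0 .
\]
Both arcs joining $u$ to $v$ contain a discarded mixed arc, and the normals at a boundary point of $K$ or $K^*$ form a connected set. So $x_u\ne x_v$ and $q_u\ne q_v$. Then $B(q_u)\cap B(q_v)=[\{x_u,x_v\}]_1\subset K$. This forces $K=B(q_u)\cap B(q_v)$, a contradiction.

By \eqref{arc}, $\liminf N(\eps)/\ln(1/\eps)\ge kc_0$ for every $k$. \qed

\section{Proof of Theorem \ref{polytope}}

We first define the constant. Let $0<\theta<\pi$, and take a Poisson process of intensity $1/(4\sin\theta)$ in $Q=[0,\infty)^2\times\EEE^{d-2}$. A \emph{limit cap} is a set
\begin{equation}\label{limitcap}
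\{(y,z)\in Q:\lambda_1y_1+\lambda_2y_2+(\lambda_1+\lambda_2-1)|z-z_0|^2<\tau\},
\end{equation}
where $z_0\in\EEE^{d-2}$, $\tau,\lambda_1,\lambda_2>0$ and $\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\cos\theta=1$. Let $\Omega$ be the union of the limit caps that contain no point of the process, and put
\begin{equation}\label{gamma}
\gamma_d(\theta)=\frac1{4\sin\theta}\int_{[0,\infty)^2}\mathbb P\bigl((y,0)\in\Omega\bigr)\,\dd y .
\end{equation}
Limit caps are bounded, so $\gamma_d(\theta)>0$.

Let $\Gamma$ be the sum in the theorem, and let $\Sigma_{ij}=\partial B(p_i)\cap\partial B(p_j)$. Only two unit spheres contain the $(d-2)$-sphere $\Sigma_{ij}$, so any third one meets it in a set of dimension at most $d-3$. If all $G_{ij}$ were $\mathcal H^{d-2}$-null, they would lie in these triple intersections, which do not disconnect $\partial P$. Then $\partial P$ would lie on a single sphere. Hence $\Gamma>0$.

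Put $\eps=V/n$ and $h=\eps^{2/(d+2)}$. By \eqref{efron}, it suffices to prove that
\begin{equation}\label{goal}
h^{-2}\,\EE\vol(P\setminus P_n)\to\Gamma<\infty .
\end{equation}

\smallskip
\emph{The wet part.} Write $F_i=F(\cdot,p_i)$. By Carath\'eodory's theorem for the normal cone, each $u$ can be written as $u=\sum_{i\in I}\lambda_i(x_u-p_i)$, where $\lambda_i>0$, $F_i(x_u)=0$, and the vectors $x_u-p_i$, $i\in I$, are linearly independent. Label $I$ so that $\lambda_1\ge\lambda_2\ge\cdots$, and set $\lambda_2=0$ if $|I|=1$. Let $\Lambda=\sum\lambda_i\ge1$. Taking the scalar product of $u$ with $x_u-o$ shows that $\Lambda\lesssim1$. Moreover,
\[
\Lambda^2-1=\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|^2\asymp\lambda_2 .
\]
By \eqref{normal},
\begin{equation}\label{expand}
F(x,q_u)=\sum_{i\in I}\lambda_iF_i(x)+(\Lambda-1)|x-x_u|^2 .
\end{equation}
Let $t=t_\eps(u)$, $s_i=\min\{1,t/\lambda_i\}$ and $s=s_2$, where $s=1$ if $|I|=1$. For $x\in P$ we get
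\begin{equation}\label{model}
1+\frac{F(x,q_u)}t\asymp1+\sum_{i\in I}\frac{F_i(x)}{s_i}+\frac{|x-x_u|^2}s .
\end{equation}
If $|I|\ge2$, then on $S(u,t)$ we have $F_1\lesssim t$, $F_2\lesssim s$ and $|x-x_u|\lesssim\sqrt s$. As the two spheres are transversal,
\begin{equation}\label{slower}
\eps\lesssim ts^{d/2}\lesssim s^{(d+2)/2},\qquad\text{so that}\quad s\gtrsim h .
\end{equation}

Divide the directions into groups according to the ordered set $I$, the dyadic sizes of the $s_i$ with $i\ge2$, and the cube containing $x_u$ in a grid of mesh $\asymp\sqrt s$. In each group choose a direction $u^*$ for which $s_1$ is at least half of its supremum. By \eqref{model}, all sets $S(u,2t_\eps(u))$ of the group lie in $S(u^*,Ct_\eps(u^*))$, whose volume is $\lesssim\eps$.

There are $O(1)$ groups with $|I|=1$. For $|I|\ge2$, the point $x_u$ lies on a fixed sphere of dimension at most $d-|I|$, possibly a single point. So for a given $I$ and a given dyadic size of $s$ the number of groups is
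\begin{equation}\label{groups}
\lesssim s^{-(d-|I|)/2}\bigl(\ln(1/\eps)\bigr)^{|I|-2}.
\end{equation}
Summing over $s\gtrsim h$ gives $W(\eps)\lesssim\eps h^{-(d-2)/2}=h^2$. The groups with $|I|\ne2$ contribute only $o(h^2)$. By \eqref{BL}, the left-hand side of \eqref{goal} is bounded.

\smallskip
\emph{Truncation.} Call $D(u,t)$ \emph{$T$-regular} if $t\le Th$ and, for some $i\ne j$,
\[
x_u\in G_{ij},\qquad u=\lambda_1(x_u-p_i)+\lambda_2(x_u-p_j),\qquad\lambda_1,\lambda_2\ge1/T .
\]
Let $\Omega_{n,T}$ be the union of the empty $T$-regular caps. We claim that
\begin{equation}\label{truncate}
\lim_{T\to\infty}\limsup_{n\to\infty}h^{-2}\,\EE\vol\bigl((P\setminus P_n)\setminus\Omega_{n,T}\bigr)=0 .
\end{equation}
Let $A,L>1$. By \eqref{tail}, the empty caps with $\vol S(u,t)>A\eps$ cover an expected volume at most $\omega(A)h^2$, where $\omega(A)\to0$ as $A\to\infty$. The other caps have $t\le t_{A\eps}(u)$, and we group their directions as above, with $A\eps$ in place of $\eps$. By \eqref{groups}, the groups with $|I|\ne2$ or $s>Lh$ cover a volume $\lesssim(AL^{-(d-2)/2}+o(1))h^2$. For the remaining directions, $t_{A\eps}(u)=\lambda_2s\lesssim Lh$, and \eqref{slower} gives $\lambda_2\gtrsim L^{-(d+2)/2}$. So their caps are $T$-regular if $T$ is large in terms of $L$. Letting first $L\to\infty$ and then $A\to\infty$ proves \eqref{truncate}.

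\smallskip
\emph{The limit.} Fix $T$. By \eqref{expand}, a $T$-regular cap belonging to $G_{ij}$ has diameter $O(\sqrt h)$ and lies in a tube $0\le F_i,F_j\le C_Th$. Different tubes overlap in volume $o(h^2)$. Parametrise the tube by the nearest point $g\in\Sigma_{ij}$ and by $y=(F_i,F_j)/h$. The volume element is
\[
(1+o(1))\frac{h^2}{4\sin\theta_{ij}}\,\dd y\,\mathcal H^{d-2}(\dd g).
\]
Almost every $g$ lies on no third sphere. If $g\notin P$, then the point with parameters $(g,y)$ is outside $P$ for large $n$. If $g\in G_{ij}$ lies on no third sphere, then $P$ coincides with $B(p_i)\cap B(p_j)$ near $g$.

Near such a $g$ use the coordinates $(y,z)$, where $\sqrt h\,z$ is the projection of $x-g$ onto the tangent space of $\Sigma_{ij}$ at $g$. Since $nh^{(d+2)/2}=V$, on bounded subsets of $Q$ the sample converges in total variation to the Poisson process defined above, with $\theta=\theta_{ij}$. By \eqref{expand}, the inequalities defining the $T$-regular caps, divided by $h$, converge locally uniformly to those in \eqref{limitcap}, with $\tau=2t/h\le2T$ and $\lambda_1,\lambda_2\ge1/T$. Let $\Omega_T$ be the union of the empty limit caps with such parameters.

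Fix $y\in(0,\infty)^2$ and a finite configuration of points in a sufficiently large bounded part of $Q$. If $(y,0)\in\Omega_T$, then a slight decrease of $\tau$ makes all the relevant inequalities strict. So the corresponding point lies in $\Omega_{n,T}$ for large $n$. Conversely, if it lies in $\Omega_{n,T}$ for infinitely many $n$, then by compactness $(y',0)\in\Omega_T$ whenever $0\le y'_1<y_1$ and $0\le y'_2<y_2$. The set of $y$ that have this last property although $(y,0)\notin\Omega_T$ meets each line of slope $1$ at most once, so it is null.

Thus, for almost every $y$, the probability that the point $(g,y)$ lies in $\Omega_{n,T}$ tends to $\mathbb P((y,0)\in\Omega_T)$. By bounded convergence, $h^{-2}\EE\vol\Omega_{n,T}\to\Gamma_T$, where $\Gamma_T$ is defined like $\Gamma$, with $\Omega_T$ in place of $\Omega$. As $T\to\infty$ we have $\Gamma_T\uparrow\Gamma$. Together with \eqref{truncate} and the boundedness shown above, this proves \eqref{goal}. \qed

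\section{Proof of Theorem \ref{main}}

Every vertex of $K_n$ is a vertex of the convex hull of $X_n$, so the upper bound follows from \cite{BL88}. For $K=B(0,1/2)$ we have $F(x,q_u)=2(\frac14-|x|^2)+|x-x_u|^2$, and so $\vol S(u,t)\lesssim t^{(d+1)/2}$. Hence $K(\eps)$ contains a shell of width $\gtrsim\eps^{2/(d+1)}$. By \eqref{count}, the upper order is attained.

For $d=2$, the lower bound and its sharpness follow from Theorem~\ref{plane}. Let $d\ge3$, so that $1\le m\le d-2$, and put
\[
k=d-2-m,\qquad\alpha=\alpha_d .
\]
By \eqref{count}, the lower bound amounts to $N(\eps)\gtrsim\varphi_d(1/\eps)$ for small $\eps$.

\smallskip
\emph{Mixed area measures.} The maps $x_u$ and $-q_u$ are the gradients of the support functions of $K$ and $-K^*$. So for almost every $u$ their differentials are positive semidefinite symmetric maps $R$ and $\mathrm{Id}-R$ of $u^\perp$. Define measures $\mu_j$ on $S^{d-1}$ by
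\[
\det(sR+\mathrm{Id}-R)=\sum_{j=0}^{d-1}s^j\sigma_j(u),\qquad\dd\mu_j=\sigma_j(u)\,\dd u .
\]
For $s,s'>0$, the map $u\mapsto x_u/s-q_u/s'$ parametrises the boundary of the convex body $\frac1sK+\frac1{s'}(-K^*)$ bijectively. Its Jacobian is $\sum_js^{-j}(s')^{j+1-d}\sigma_j$.

This has two consequences. First, $\mu_j(S^{d-1})$ is a positive multiple of a mixed volume of $K$, $-K^*$ and the unit ball. It is positive, since these bodies have interior points, see \cite[Section~5.1]{Sch14}. Second, the part of a convex surface inside a ball of radius $2$ has bounded area. So for all $x$ and $q$,
\begin{equation}\label{local}
\mu_j\{u:x_u\in B(x,s),\ q_u\in B(q,s')\}\lesssim s^j(s')^{d-1-j}.
\end{equation}

\smallskip
\emph{The power of $n$.} For a sufficiently large constant $C$, let
\[
U_l=\{v\in S^{d-1}:x_v\in S(u_l,Ct_l),\text{ and }F(\cdot,q_v)\le Ct_l\text{ on }S(u_l,t_l)\}.
\]
These sets cover the sphere by \eqref{engulf}. Fix $l$, write $u=u_l$ and $t=t_l$, let $a_i$ be the axes of $S(u,t)$, and put
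\[
A=a_1\cdots a_{k+1},\qquad A^*=\prod_{i=k+2}^{d-1}\frac t{a_i}.
\]
The second product has $m$ factors. We claim that
\begin{equation}\label{cell}
\mu_{k+1}(U_l)\lesssim AA^* .
\end{equation}

Consider the part of a unit sphere on which the coordinates along $e_i$, measured from the centre, are $O(b_i)$, where $b_i\lesssim1$. It is a union of $2d$ uniformly Lipschitz images of subsets of a box with sides $O(b_i)$. To see this, split it according to the largest coordinate and its sign. If that coordinate is along $e_i$, then $b_i\gtrsim1$, and the coordinate along $u$ can take its place.

By Lemma~\ref{shape}, the points $x_v$, $v\in U_l$, lie within $O(t)$ of such a set with centre $q_u$ and $b_i=a_i$. The points $q_v$ lie within $O(t)$ of such a set with centre $x_u$ and $b_i=t/a_i$. In both cases $t\lesssim b_i\lesssim1$. So the $x_v$ are covered by $O(A/s^{k+1})$ balls of radius $s=a_{k+1}$, and the $q_v$ by $O(A^*/(s')^m)$ balls of radius $s'=t/a_{k+2}$. Now \eqref{local} gives \eqref{cell}.

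By Lemma~\ref{shape}(c), we have $\eps\asymp t^{m+1}A/A^*$ and $A^*\lesssim(\sqrt t/a_1)^m$. Eliminating $t$ and using $A\le a_1^{k+1}$, we find
\begin{equation}\label{key}
\eps\gtrsim a_1^{2m+2}A\,(A^*)^{\frac{m+2}m}\ge A^{\frac{d+m+1}{d-m-1}}(A^*)^{\frac{m+2}m}.
\end{equation}
Since $A,A^*\lesssim1$, it follows that $AA^*\lesssim\eps^\alpha$. Summing \eqref{cell} over $l$ gives $N(\eps)\gtrsim\eps^{-\alpha}$. This proves the lower bound unless $d=(m+1)(m+2)$.

\smallskip
\emph{The logarithm.} Let $d=(m+1)(m+2)$. Then $k=m(m+2)$ and $\alpha=m/(m+2)$. For a given $l$ write $a=a_1$ and $b=a_{k+1}$. We have $A\le a^kb$ and $k(1-\alpha)-(2m+2)\alpha=2\alpha$. So \eqref{cell} and the first inequality in \eqref{key} give the finer estimate
\begin{equation}\label{fine}
\mu_{k+1}(U_l)\lesssim\eps^\alpha A^{1-\alpha}a^{-(2m+2)\alpha}\le\eps^\alpha a^{2\alpha}b^{1-\alpha}.
\end{equation}
We shall compare $\mu_k$ with $\mu_{k+1}$ at about $\ln(1/\eps)$ different scales. For this we need to assign indices to directions more carefully.

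\begin{lemma}\label{centred}
For every $v\in S^{d-1}$ there is an index $l$ such that $x_v\in S(u_l,C_0t_l)$ and
\[
F(y,p)\lesssim F(x_v,p)+t_l\qquad\text{for all }y\in S(u_l,t_l),\ p\in K^* .
\]
In particular, $v\in U_l$.
\end{lemma}

\begin{proof}
Put $x=x_v$. The directions $u$ with $x\in S(u,t_\eps(u))$ form a compact set containing $v$. Choose one for which $t=t_\eps(u)$ is maximal, and let $x'=(1-t)x+to$. Then
\[
F(x',p)=(1-t)F(x,p)+tF(o,p)+t(1-t)|x-o|^2\asymp F(x,p)+t\qquad(p\in K^*).
\]
Fix $p\in K^*$. Apply Lemma~\ref{chart} with $z=q=x'$, regarding the centre of the ball as the variable. Let $p'$ be the midpoint of $q_u$ and $p$ in the new coordinates. By concavity,
\begin{equation}\label{mid}
2\frac{F(y,p')}{F(x',p')}\ge\frac{F(y,q_u)}{F(x',q_u)}+\frac{F(y,p)}{F(x',p)}\qquad\text{for all }y .
\end{equation}
Hence $p'\in K^*$, and $t':=F(x',p')\gtrsim F(x,p')+t$.

Let $u'$ be the direction from $p'$ to a farthest point of $K$. Then $|q_{u'}-p'|\le1-|x'-p'|\le t'$, so $|F(\cdot,q_{u'})-F(\cdot,p')|\le2t'$ on $K$. For a large constant $\lambda$ we therefore have $\lambda t'>t$ and $x\in S(u',\lambda t')$. The maximality of $t$ now forces $t_\eps(u')<\lambda t'$, so $\vol S(u',\lambda t')\ge\eps$.

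By \eqref{mid}, on $S(u',\lambda t')$ we have $F(\cdot,q_u)\le Ct$ and $F(\cdot,p)\lesssim F(x',p)$. Since $\vol S(u,Ct)\lesssim\eps$, Lemma~\ref{remez} shows that
\[
\max_{S(u,Ct)}F(\cdot,p)\lesssim F(x',p)\lesssim F(x,p)+t .
\]
We may assume that $C\ge C_0$. By \eqref{engulf} and \eqref{heights}, any index $l$ to which $u$ is attached has the required properties.
\end{proof}

Let $l(v)$ be the least such index, and let $a(v)$ and $b(v)$ be the corresponding values of $a$ and $b$. These are Borel functions of $v$.

\begin{lemma}\label{parts}
There is $\delta_0>0$ such that the following holds. If $\eps^{1/(2d)}\le\delta\le\delta_0$, $y\in\EEE^d$ and $x_v\in B(y,2\delta)$, then
\[
\mu_k\{w:x_w\in B(y,\delta)\}\lesssim
\frac{\min\{1,\delta/a(v)^2\}}{\max\{\delta,b(v)\}}\,\mu_{k+1}\{w:x_w\in B(y,2\delta)\}.
\]
\end{lemma}

\begin{proof}
Write $l,a,b$ for $l(v),a(v),b(v)$, and put $u=u_l$. Let
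\[
Y=\{w:x_w\in B(y,2\delta)\},\qquad\beta=\min\{1,\delta/a^2\},\qquad\ell=\beta\min\{1,\delta/b\}.
\]
The factor in the statement is $\ell/\delta$. Note that $\delta\lesssim\beta$, and that $t_l\lesssim\delta^2$ by \eqref{heights}.

Let $w\in Y$ and $\Delta=|q_w-q_v|$. By \eqref{mono}, $F(x_v,q_w)\le8\delta\Delta$. So by Lemma~\ref{centred}, both $F(\cdot,q_w)$ and $F(\cdot,q_v)$ are $\lesssim\delta\Delta+\delta^2$ on $S(u,t_l)$. Lemma~\ref{shape}(a) gives $\Delta^2\lesssim(\delta\Delta+\delta^2)/a^2$. As $a\lesssim1$ and $\Delta\le2$, we obtain $\Delta\lesssim\beta$. Using Lemma~\ref{shape}(a) once more, for $\eta=q_w-q_u$ we have
\begin{equation}\label{thin}
|q_w-q_v|\lesssim\beta,\qquad|\ip\eta u|\lesssim\frac{\delta\beta}{a^2},\qquad|\ip\eta{e_i}|\lesssim\frac{\delta\beta}b\quad(i\le k+1).
\end{equation}

Next we find a unit vector $\nu$ and a $(k+1)$-dimensional subspace $E\perp\nu$, with orthogonal projection $\pi_E$, such that
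\begin{equation}\label{frame}
\ip\nu w\gtrsim1,\qquad|\pi_E(q_w-q_v)|\lesssim\ell\qquad(w\in Y).
\end{equation}
Observe that $\ip{x_v-o}w\ge\rho-4\delta$ on $Y$. Let $\kappa>0$ be a small constant. If $\delta/b\ge\kappa$, then $\ell\gtrsim\beta$. In this case we take $\nu$ in the direction of $x_v-o$, and any $E\perp\nu$.

If $\delta/b<\kappa$, choose $E$ in the span of $u,e_1,\ldots,e_{k+1}$ and orthogonal to $x_v-q_u=u+(x_v-x_u)$. Then $|\pi_Eu|\le|x_v-x_u|\lesssim a$ by Lemma~\ref{shape}(d). So \eqref{thin} gives
\[
|\pi_E\eta|\lesssim\delta\beta/a+\delta\beta/b\lesssim\delta\beta/b .
\]
This holds for all $w\in Y$, including $w=v$, and the second part of \eqref{frame} follows. Furthermore, $\pi_Ew=\pi_E(x_w-x_v)-\pi_E\eta=O(\delta+\kappa)$. If $\delta_0$ and $\kappa$ are small, we may therefore take $\nu$ in the direction of the projection of $x_v-o$ onto $E^\perp$.

Choose orthonormal coordinates whose first $k+1$ axes span $E$ and whose last axis is $\nu$. Let $x^i$ and $q^i$ be the coordinates of $x_w$ and $q_w$, as functions of $w$. With a suitable orientation of the sphere,
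\[
\bigwedge_{i=1}^{d-1}(s\,\dd x^i-\dd q^i)=\ip\nu w\det(sR+\mathrm{Id}-R)\,\dd w .
\]
Comparing the coefficients of $s^k$, we see that $\ip\nu w\,\dd\mu_k$ is a signed sum of the forms $\dd x^I\wedge\dd q^{I'}$. Here $|I|=k$, and $I'$ is the complement of $I$ in $\{1,\ldots,d-1\}$. Each $I'$ contains an index $i\le k+1$.

Take a smooth function with values in $[0,1]$ that equals $1$ on $B(y,\delta)$, vanishes outside $B(y,2\delta)$, and has gradient $O(1/\delta)$. Let $\chi(w)$ be its value at $x_w$. Stokes' theorem, which extends to Lipschitz functions by smoothing, gives
\[
\int_{S^{d-1}}\dd\bigl(\chi\cdot(q^i-q^i(v))\bigr)\wedge\dd x^I\wedge\dd q^{I'\setminus\{i\}}=0 .
\]
By \eqref{frame} it follows that
\[
\Bigl|\int\chi\,\dd x^I\wedge\dd q^{I'}\Bigr|
\lesssim\ell\int_Y\bigl|\dd\chi\wedge\dd x^I\wedge\dd q^{I'\setminus\{i\}}\bigr|
\lesssim\frac\ell\delta\,\mu_{k+1}(Y).
\]
For the last step, evaluate the form on an orthonormal eigenbasis of $R$. Each term of the determinant contains $k+1$ eigenvalues of $R$ and the complementary eigenvalues of $\mathrm{Id}-R$, so it is $O(\sigma_{k+1}/\delta)$. Summing over $I$ and using $\ip\nu w\gtrsim1$ on $Y$ proves the lemma.
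\end{proof}

Cover $\EEE^d$ by balls $B(y,\delta)$ whose doubles have bounded overlap. In Lemma~\ref{parts} we may take the infimum over $v$, and so move the factor under the integral with respect to $\mu_{k+1}$. Summing over the balls and using $\min\{1,s\}\le s^\alpha$, we get
\[
1\lesssim\mu_k(S^{d-1})\lesssim\int_{S^{d-1}}\frac{\delta^\alpha a(v)^{-2\alpha}}{\max\{\delta,b(v)\}}\,\dd\mu_{k+1}(v).
\]
Now sum over all dyadic $\delta$ between $\eps^{1/(2d)}$ and $\delta_0$. Since $0<\alpha<1$, we have $\sum_\delta\delta^\alpha/\max\{\delta,b\}\lesssim b^{\alpha-1}$. As $v\in U_{l(v)}$, estimate \eqref{fine} yields
\[
\ln(1/\eps)\lesssim\int_{S^{d-1}}a(v)^{-2\alpha}b(v)^{\alpha-1}\,\dd\mu_{k+1}(v)\lesssim\eps^\alpha N(\eps).
\]
This completes the proof of the lower bound.

\smallskip
\emph{Sharpness.} Let $0\le i\le d-2$ and $\kappa=1/\sqrt2$. For $x=(y,z)\in\EEE^{d-1-i}\times\EEE^{i+1}$ put
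\[
f(x)=1-|y|^2-(|z|+\kappa)^2,\qquad K=\{f\ge0\}=\bigcap_{\omega\in S^i}B((0,-\kappa\omega)).
\]
The singular boundary points of $K$ are the points $(\kappa v,0)$ with $|v|=1$. The unit normals there are $u=\lambda\kappa(v,(1-\beta)\omega)$, where $\omega\in S^i$, $0\le\beta\le1$ and $\lambda^2=2/(1+(1-\beta)^2)$. Thus $\lambda-1\asymp\beta$, and by \eqref{normal},
\begin{equation}\label{example}
F(x,q_u)=\lambda f(x)+2\lambda\kappa\bigl(|z|-(1-\beta)\ip z\omega\bigr)+(\lambda-1)|x-(\kappa v,0)|^2 .
\end{equation}
At a smooth boundary point we have $q_u=(0,-\kappa\omega)$, which is the case $\beta=0$. So \eqref{example} describes all sections.

Let $t\le1$ and $s=\min\{1,t/\beta\}\ge t$. On $S(u,2t)$ we have $f\lesssim t$ and $|z|\lesssim s$. Conversely, for a small constant $c$, the section $S(u,t)$ contains all points with
\[
0\le f\le ct,\quad\frac{cs}2\le|z|\le cs,\quad\Bigl|\frac z{|z|}-\omega\Bigr|\le\sqrt{t/s},\quad\Bigl|\frac y{|y|}-v\Bigr|\le c\sqrt s .
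\]
In polar coordinates this gives
\[
\vol S(u,t)\gtrsim t\cdot s^{i+1}(t/s)^{i/2}\cdot s^{(d-2-i)/2}=t^{(i+2)/2}s^{d/2}.
\]
The set $\{x\in K:f\lesssim t,\ |z|\lesssim s\}$ has volume $\lesssim ts^{i+1}$. Summing over dyadic $s\le1$, we obtain
\[
W(\eps)\lesssim\sum_s\min\Bigl\{s^{i+2},\ \eps^{\frac2{i+2}}s^{\,i+1-\frac d{i+2}}\Bigr\}.
\]
The two expressions agree at $s=\eps^{2/(d+i+2)}$. By \eqref{count},
\[
\EE f_0(K_n)\lesssim
\begin{cases}
n^{\frac i{i+2}},&\text{if }d<(i+1)(i+2),\\
n^{\frac i{i+2}}\ln n,&\text{if }d=(i+1)(i+2),\\
n^{\frac{d-i-2}{d+i+2}},&\text{if }d>(i+1)(i+2).
\end{cases}
\]
One of the choices $i=m$ and $i=m-1$ gives $\EE f_0(K_n)\lesssim\varphi_d(n)$. \qed

\end{document}
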